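\documentclass[10pt,leqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathtt{Tr}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\Sent}{\mathtt{Sent}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\Fix}{\mathtt{Fix}}
\newcommand{\Cl}{\mathtt{Cl}}
\newcommand{\TI}{\mathtt{TI}}
\newcommand{\Acc}{\mathtt{Acc}}
\newcommand{\Rej}{\mathtt{Rej}}
\newcommand{\kf}{\mathbf{KF}}
\newcommand{\kfl}{\mathbf{KFL}}
\newcommand{\kflb}{\mathbf{KFL}^{\mathtt{BR}}}
\newcommand{\pkf}{\mathbf{PKF}}
\newcommand{\hype}{\mathbf{HYPE}}
\newcommand{\lo}{\mathcal{L}_0}
\newcommand{\lt}{\mathcal{L}_{\T}}
\newcommand{\lc}{\mathcal{L}_c}
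\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\co}{\smallsetminus}
\newcommand{\vphi}{\varphi}
\newcommand{\frc}{{\Vdash}\,}
\newcommand{\corn}[1]{\ulcorner#1\urcorner}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=.5ex}

\title[Classical truth inside HYPE]{Classical truth inside HYPE.\\ A faithful embedding of KF and the strength of schematic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer, Nicolai and Dopico showed that $\kfl$, an axiomatization of Kripke's fixed points in the nonclassical logic $\hype$, proves the same arithmetical sentences as its classical counterpart $\kf$. We show that the whole of $\kf$ embeds faithfully in $\kfl$, by a forcing translation that preserves arithmetic and truth ascriptions. The same translation works after adding any conditional-free axioms and any schemata of transfinite or generalized induction. In particular it yields a $\hype$ theory of the least fixed point as strong as $\mathbf{ID}_1$. We then determine the strength of the schematic extension $\kfl^*$. Its substitution rule is admissible, so its ordinal is $\vphi_{\varepsilon_0}0$ and not, as has been claimed, $\Gamma_0$. With a bar rule in its place, the embedding extends to Feferman's schematic theory and $\Gamma_0$ is reached.
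\end{abstract}

\maketitle

\section{Introduction}

What does one lose by reasoning about truth in a nonclassical logic? For Kripke's fixed-point semantics \cite{kri75} the question can be made precise. The classical axiomatization $\kf$ has proof-theoretic ordinal $\vphi_{\varepsilon_0}0$, and its schematic extension $\kf^*$ has ordinal $\Gamma_0$ \cite{fef91,can89}. The nonclassical axiomatization $\pkf$ reaches only $\vphi_\omega0$ \cite{hh06}. Nicolai \cite{nic18} recovered the provably true sentences of $\kf$ by adding transfinite induction to $\pkf$, and Castaldo and Stern \cite{cs23} did the same for its provably true inferences. Field \cite{fie22} closed the gap in strength by means of a classicality predicate. Fischer, Nicolai and Dopico \cite{fnd} used instead the conditional of Leitgeb's logic $\hype$ \cite{lei19}. By carrying out Gentzen's well-ordering proof in their theory $\kfl$, they showed that it has the arithmetical theorems of $\kf$. They also state that its schematic extension $\kfl^*$ has the strength of $\kf^*$. The philosophical bearing of such results is discussed in \cite{fis22}.

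In this paper we show that $\kfl$ contains all of $\kf$, including the theorems that $\kf$ does not prove to be true. We give a translation under which a sentence is a theorem of $\kf$ exactly when its translation is a theorem of $\kfl$. The proof uses no ordinal analysis, and so it is not tied to any particular strength. It applies unchanged when both theories are extended by arbitrary conditional-free sequents, by transfinite induction along arbitrary arithmetical relations, or by minimality schemata (Theorem \ref{thm:emb}). We obtain an impredicative theory of truth over $\hype$ (Corollary \ref{cor:mu}), and indeed an exact counterpart of every extension of $\kf$ that treats gaps and gluts symmetrically (Corollary \ref{cor:all}).

The schematic case needs a correction before it can be strengthened. The substitution rule of $\kfl^*$ applies to formulas that provably satisfy excluded middle. We show that the conditional can be eliminated from every such formula (Theorem \ref{thm:det}). It follows that the rule is admissible, so the ordinal of $\kfl^*$ is $\vphi_{\varepsilon_0}0$ (Theorem \ref{thm:adm}). This refutes Proposition 4 and Corollary 8 of \cite{fnd}.\footnote{Definitions and numbering from \cite{fnd} are those of the arXiv version.} We then replace the substitution rule by a bar rule, and embed all of $\kf^*$ faithfully in the resulting theory (Theorem \ref{thm:bar}).

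The use of forcing to interpret classical theories in intuitionistic ones follows Coquand and Hofmann \cite{ch99} and Avigad \cite{avi00}. Our forcing can be seen as a formalized version of Funayama's embedding of an infinitely distributive lattice in a Boolean algebra \cite{fun59,bgj13}. The analysis of $\kfl^*$ uses the asymmetric interpretation of truth from \cite{can89}, together with an interpolation argument in the style of Maehara.

\section{HYPE and the theory $\kfl$}

\subsection{The logic}
We use the calculus $\mathbf{G1h^=_{cd}}$ of \cite[\S2]{fnd}. Its primitives are $\bot,\neg,\vee,\to,\forall$, and $\top,\wedge,\exists$ are defined by De Morgan duality. The constants other than $\neg$ obey the multi-conclusion rules of intuitionistic logic, with side formulas allowed in the right rule for $\forall$. Thus, for $x$ not free in $A$, we have
\[
\tag{\texttt{CD}} \forall x(A\vee B(x))\Ra A\vee\forall xB(x).
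\]
Negation obeys both laws of double negation and the rule of contraposition, which leads from $\Gamma\Ra\Delta$ to $\neg\Delta\Ra\neg\Gamma$. Identity is governed by $\Ra t=t$ and $s=t,A(s)\Ra A(t)$. We write $A\Leftrightarrow B$ for the pair $A\Ra B$, $B\Ra A$. If it is derivable, $A$ and $B$ are intersubstitutable. Informal arguments inside a $\hype$ theory will use only intuitionistic logic and (\texttt{CD}).

A formula $A$ is \emph{determinate} in a theory if the theory derives $\Ra A,\neg A$. By contraposition it then derives $A,\neg A\Ra$. Equations are determinate, and formulas built from determinate ones obey classical logic, with $\to$ as the material conditional \cite[\S\S2.3--2.4]{fnd}. We refer to this as \emph{recapture}.

\subsection{Truth}
Let $\lo$ be the $\to$-free language of arithmetic with an extra unary predicate $P$. The language $\lt$ adds the predicate $\T$, and $\lt^\to$ adds the conditional. The formula $\Sent$ defines the sentences of $\lt$. Dots mark syntactic operations, and functions without a symbol are expressed by their graphs.

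The classical language $\lc$ has the same atoms as $\lt$ and the primitives $\bot,\wedge,\supset,\forall$. To keep the two negations apart we write $-\vphi$ for $\vphi\supset\bot$. In $\lc$, $\vphi\vee\psi$ is $-(-\vphi\wedge-\psi)$, $\exists x\vphi$ is $-\forall x{-}\vphi$, and $\equiv$ is the biconditional.

A formula is \emph{positive} if it is built from $\lo$-literals and atoms $\T\,t$ by $\wedge,\vee,\forall,\exists$. Positive formulas can be read in either logic. An \emph{operator form} $\Theta(Y,x)$ is built in the same way with $Y(t)$ in place of $\T\,t$, and may have parameters. Put
\[
\F\,t:=\neg\Sent(t)\vee\T\,\dot\neg t .
\]
For $A\in\lt$, the positive formula $A^+$ is obtained by pushing negations inwards and replacing $\neg\T\,t$ by $\F\,t$. We let $A^-:=(\neg A)^+$.

Kripke's operator form $\Phi(Y,x)$ says that $x$ is a sentence and that one of the following holds, where $t$ ranges over closed terms:
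\begin{itemize}
\item $x$ is a true $\lo$-literal;
\item $x$ is $\corn{\T\,t}$ and $Y(\val\,t)$, or $x$ is $\corn{\neg\T\,t}$ and $\neg\Sent(\val\,t)\vee Y(\dot\neg\,\val\,t)$;
\item $x$ is $\dot\neg\dot\neg y$ and $Y(y)$;
\item $x$ is $y\,\dot\vee\,z$ and $Y(y)\vee Y(z)$, or $x$ is $\dot\neg(y\,\dot\vee\,z)$ and $Y(\dot\neg y)\wedge Y(\dot\neg z)$;
\item $x$ is $\dot\forall vy$ and $\forall t\,Y(y(t/v))$, or $x$ is $\dot\neg\dot\forall vy$ and $\exists t\,Y(\dot\neg y(t/v))$.
\end{itemize}
We write $\Fix(Y)$ for $\forall x(Y(x)\equiv\Phi(Y,x))$.

\begin{definition}
$\kf$ is classical arithmetic with induction for all of $\lc$ and the axiom $\Fix(\T)$. $\kfl$ is arithmetic over $\hype$ with the induction axioms $\Ra A(0)\wedge\forall x(A(x)\to A(x+1))\to\forall xA(x)$ for all $A\in\lt^\to$, and the initial sequents
\begin{equation}\label{eq:ax}
\Ra Px,\neg Px,\qquad\quad \T\,x\Leftrightarrow\Phi(\T,x),\qquad\quad \neg\T\,x\Leftrightarrow\F\,x .
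\end{equation}
\end{definition}

By contraposition and a case distinction on the form of $x$, \eqref{eq:ax} is equivalent to the axioms $\kfl$1--6 of \cite{fnd} together with their axioms for $P$.\footnote{We read their clauses for atomic sentences as covering $\bot$ and all closed terms, as their derivation of the $\T$-schema requires. A narrower reading gives a subtheory, to which our upper bound for $\kfl^*$ still applies.} Note that $\kfl\vdash A\Leftrightarrow A^+$ for $A\in\lt$. The following facts are standard; cf.\ \cite{can89,hal14}.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item For $A(\vec x)\in\lt$, $\kfl\vdash\T\corn{A(\dot{\vec x})}\Leftrightarrow A(\vec x)$ and $\kf\vdash\T\corn{A(\dot{\vec x})}\equiv A^+(\vec x)$.
\item Let $\Psi(Y,x,\vec z)$ be built like a positive formula, with additional atoms $Y(t)$. There is a positive $C$ such that $\kf\vdash C(x,\vec z)\equiv\Psi(C(\cdot,\vec z),x,\vec z)$.
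\item $\kf$ proves $\Fix(-\F)$ and $\T\,x\equiv\Sent(x)\wedge\F\,\dot\neg x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) is proved by induction on $A$, for arbitrary closed terms in place of the numerals. For (ii), let $s(e,x,\vec z)$ code the result of substituting the numerals of $e,x,\vec z$ in the formula coded by $e$. Let $k$ code $\Psi(\T\,s(e,\cdot,\vec z),x,\vec z)$. By (i), $C:=\T\,s(k,x,\vec z)$ is as required. For (iii), distinguish cases on the form of $x$ and use the clauses of $\Phi$ for $\dot\neg x$ and for double negations.
\end{proof}

The predicate $P$ matters only in \S\ref{sec:schem} and may be deleted before then. It adds no arithmetical theorems to $\kf$, since (ii), for the theory without $P$, gives a fixed point of $\Phi$ with $P$ read as empty.

\subsection{Extensions}
We treat additional axioms and induction schemata in a single format. Write $\Cl_\Theta(A)$ for $\forall x(\Theta(A,x)\to A(x))$, with $\supset$ for $\to$ in the classical case.

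\begin{definition}
A \emph{principle} is a tuple $(\Theta,Q,R,t)$, where $\Theta$ is an operator form, $Q,R\in\lt$, and $t$ is a term. Let $\Sigma$ be a set of principles. $\kfl[\Sigma]$ extends $\kfl$ by the sequents
\begin{equation}\label{eq:pr}
\Cl_\Theta(A),Q\Ra R,A(t)
\end{equation}
for all principles in $\Sigma$ and all $A\in\lt^\to$. $\kf[\Sigma]$ extends $\kf$ by the axioms
\begin{equation}\label{eq:prc}
\Cl_\Theta(\psi)\wedge Q^+\supset R^+\vee\psi(t),\qquad\quad
\Cl_\Theta(\psi)\wedge R^-\supset Q^-\vee\psi(t)
\end{equation}
for all principles in $\Sigma$ and all $\psi\in\lc$.
\end{definition}

With $\Theta=\bot$, a principle amounts to an arbitrary $\to$-free sequent $Q\Ra R$. With $Q=\top$, $R=\bot$ and $t$ a variable, the form $x=0\vee\exists y(x=y+1\wedge Y(y))$ gives ordinary induction. The form $\forall y(\neg\,y\prec x\vee Y(y))$ gives transfinite induction along an arithmetical relation $\prec$, whose instances we denote by $\TI(\prec,A)$.

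The second schema in \eqref{eq:prc} is there because $\hype$ supplies contrapositives automatically.

\begin{lemma}\label{lem:contra}
If $(\Theta,Q,R,t)\in\Sigma$, then $\kfl[\Sigma]$ derives \eqref{eq:pr} for the principle $(\Theta,\neg R,\neg Q,t)$.
\end{lemma}

\begin{proof}
Given $A$, put $A_1(x):=\Cl_\Theta(A)\to A(x)$ and $A_2(x):=\neg A_1(x)\to\bot$. By the monotonicity of $\Theta$ we have $\Theta(A_1,x)\Ra A_1(x)$, and hence $\neg A_1(x)\Ra\neg\Theta(A_1,x)$. From $A_2(y),\neg A_1(y)\Ra$, induction on $\Theta$ gives $\Theta(A_2,x),\neg\Theta(A_1,x)\Ra$. Together these yield $\Ra\Cl_\Theta(A_2)$, so $Q\Ra R,A_2(t)$.

By contraposition we now have both $\neg R,\neg A_2(t)\Ra\neg Q$ and $\Ra\neg A_2(t),A_1(t)$. A cut gives $\neg R\Ra\neg Q,A_1(t)$, and therefore $\Cl_\Theta(A),\neg R\Ra\neg Q,A(t)$.
\end{proof}

\subsection{Semantics}
We shall evaluate formulas by pairs, consisting of a truth value and a falsity value, as in the familiar twist-structure semantics.

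\begin{definition}\label{def:alg}
An \emph{algebra} $\fA$ is a set of expressions with free number variables, with a preorder $\le$ and operations $\top,\bot,\wedge,\vee,\to,\co,\forall x,\exists x$. It has a designated expression for each $\lo$-literal and each atom $\T\,t$, and hence for each positive formula. All of this is compatible with the substitution of terms. Writing $\simeq$ for the equivalence induced by $\le$, we require:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\fA/{\simeq}$ is a bounded lattice, $X\wedge Y\le Z$ iff $X\le Y\to Z$, and $X\le Y\vee Z$ iff $X\co Y\le Z$;
\item for $x$ not free in $X$, $X\le Y$ iff $X\le\forall xY$, and $Y\le X$ iff $\exists xY\le X$;
\item $A\le B$ whenever $A,B$ are positive and $\kf\vdash A\supset B$;
\item $s=t\wedge Z(s)\le Z(t)$;
\item for $x$ not free in $X,Y$, if $X\wedge Z(x)\le Z(x+1)\vee Y$, then $X\wedge Z(0)\le Z(t)\vee Y$.
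\end{enumerate}
\end{definition}

Each $A\in\lt^\to$ receives values $A^+_\fA$ and $A^-_\fA$. For atoms they are given by the positive formulas $A^+$ and $A^-$. The other clauses are:
\begin{align*}
(\neg A)^+&=A^-, & (\neg A)^-&=A^+,\\
(A\vee B)^+&=A^+\vee B^+, & (A\vee B)^-&=A^-\wedge B^-,\\
(\forall xA)^+&=\forall xA^+, & (\forall xA)^-&=\exists xA^-,\\
(A\to B)^+&=A^+\to B^+, & (A\to B)^-&=B^-\co A^-.
\end{align*}
A sequent $\Gamma\Ra\Delta$ is \emph{valid} in $\fA$ if $\bigwedge\Gamma^+\le\bigvee\Delta^+$ and $\bigwedge\Delta^-\le\bigvee\Gamma^-$.

\begin{lemma}\label{lem:sound}
In every algebra, the rules of $\hype$ preserve validity and the theorems of $\kfl$ are valid.
\end{lemma}

\begin{proof}
Conditions (a) and (b) are self-dual, so they hold in the product of $\fA$ with its opposite order. The clauses above are the operations of this product, and they interpret $\neg$ as an order-reversing involution. This verifies the logical rules. For the right rule for $\forall$, first move the side formulas to the left by $\co$.

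By recapture we may take the basic arithmetical axioms to be $\to$-free. They and \eqref{eq:ax} are valid by (c), where Lemma \ref{lem:basic}(iii) supplies the falsity inequalities for the truth axioms. The identity axioms follow from (c) and (d).

The induction axiom is derivable from the rule leading from $\Gamma,A(x)\Ra A(x+1)$ to $\Gamma,A(0)\Ra A(y)$, where $x$ is not free in $\Gamma$. This rule preserves the truth inequality by (e) for $Z(x)=A^+(x)$. It preserves the falsity inequality by (e) for $Z(x)=A^-(y\mathbin{\dot-}x)$, where $\dot-$ is truncated subtraction.
\end{proof}

Any classical theory that contains $\kf$ and has induction for its whole language gives an algebra. Its formulas are ordered by provable implication, $\to$ is $\supset$, and $X\co Y$ is $X\wedge-Y$. The values of $A\in\lt^\to$ are then formulas of $\lc$. We write them as $A^+$ and $A^-$, without subscript, extending our notation for $\lt$.

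\section{$\kf$ inside $\kfl$}

In this section we embed $\kf[\Sigma]$ in $\kfl[\Sigma]$. A \emph{condition} is a pair $p=(p_0,p_1)$ of codes of $\lt$-sentences. It represents the classical supposition that $p_0$ is true and $p_1$ is not. The variables $p,q$ range over conditions. We put
\begin{align*}
q\sqsubseteq p&:=(\T\,q_0\to\T\,p_0)\wedge(\T\,p_1\to\T\,q_1),\\
\Acc(p,A)&:=\T\,p_0\to\T\,p_1\vee A,\\
\Rej(p,A)&:=\T\,p_0\wedge A\to\T\,p_1.
\end{align*}

\begin{definition}
For $\vphi\in\lc$, the $\lt^\to$-formula $p\Vdash\vphi$ is defined by
\begin{align*}
p\Vdash A&:=\Acc(p,A)\quad\text{for $A$ atomic or $\bot$},&
p\Vdash\vphi\wedge\psi&:=(p\Vdash\vphi)\wedge(p\Vdash\psi),\\
p\Vdash\vphi\supset\psi&:=\forall q\sqsubseteq p\,\big((q\Vdash\vphi)\to(q\Vdash\psi)\big),&
p\Vdash\forall x\vphi&:=\forall x(p\Vdash\vphi).
\end{align*}
We write $\frc\vphi$ for $\forall p\,(p\Vdash\vphi)$.
\end{definition}

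\begin{theorem}\label{thm:emb}
Let $\Sigma$ be any set of principles.
\begin{enumerate}
\item For every $\vphi\in\lc$: $\kf[\Sigma]\vdash\vphi$ iff $\kfl[\Sigma]$ derives $\frc\vphi$.
\item For $\Gamma,\Delta\subseteq\lt$: $\kf[\Sigma]\vdash\bigwedge\Gamma^+\supset\bigvee\Delta^+$ iff $\kfl[\Sigma]\vdash\Gamma\Ra\Delta$.
\end{enumerate}
In particular, the two theories have the same $\lo$-theorems, and the $\lt$-sentences derivable in $\kfl[\Sigma]$ are exactly those that $\kf[\Sigma]$ proves true.
\end{theorem}

The equivalence of $\kfl$ and $\kf$ proved in \cite{fnd} is the arithmetical part of (ii) for $\Sigma=\emptyset$. For empty $\Sigma$, the rest of (ii) can essentially be assembled from \cite{cs23} and \cite[Theorem 1]{fnd}. What is new is (i), together with the uniformity in $\Sigma$.

\subsection{Proof theory: lower bound}\label{sec:lower}
For use in \S\ref{sec:schem}, classical formulas in this subsection may contain an additional atom $\widehat A$ for each $A\in\lt^\to$. Substitution acts inside $A$, and
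\[
p\Vdash\widehat A:=\forall q\sqsubseteq p\,\big((A\to(q\Vdash\bot))\to(q\Vdash\bot)\big).
\]

\begin{lemma}\label{lem:force}
For classical $\vphi$ and positive $A,B$, $\kfl$ proves:
\begin{enumerate}
\item if $p\Vdash\vphi$ and $q\sqsubseteq p$, then $q\Vdash\vphi$; and if $p\Vdash\bot$, then $p\Vdash\vphi$;
\item $(p\Vdash A)\lra\Acc(p,A)$ and $(p\Vdash-A)\lra\Rej(p,A)$;
\item $\frc\vphi$, whenever $\vphi$ is valid in classical logic with identity;
\item $(\frc A\supset B)\lra(A\to B)$ and $(\frc A)\lra A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows by induction on $\vphi$, since $\sqsubseteq$ is provably a preorder.

For (ii), say that $\vphi$ \emph{asserts} $A$ if $(p\Vdash\vphi)\lra\Acc(p,A)$ is provable, and that it \emph{denies} $A$ if $(p\Vdash\vphi)\lra\Rej(p,A)$ is provable. Let $a$ be $\corn{A(\dot{\vec x})}$, so that $\T\,a\lra A$.

\emph{If $\vphi$ asserts $A$, then $-\vphi$ denies $A$.} Suppose $p\Vdash-\vphi$. The condition $q=(p_0\,\dot\wedge\,a,\,p_1)$ satisfies $q\sqsubseteq p$ and $\Acc(q,A)$. So $q\Vdash\bot$, which amounts to $\Rej(p,A)$. Conversely, assume $\Rej(p,A)$, $q\sqsubseteq p$, $\Acc(q,A)$ and $\T\,q_0$. Then $\T\,p_0$ and $\T\,q_1\vee A$. In the case $A$ we get $\T\,p_1$, and so again $\T\,q_1$.

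\emph{If $\vphi$ denies $A$, then $-\vphi$ asserts $A$.} Suppose $p\Vdash-\vphi$. The condition $q=(p_0,\,p_1\,\dot\vee\,a)$ satisfies $q\sqsubseteq p$ and $\Rej(q,A)$. So $q\Vdash\bot$, which amounts to $\Acc(p,A)$. Conversely, assume $\Acc(p,A)$, $q\sqsubseteq p$, $\Rej(q,A)$ and $\T\,q_0$. Then $\T\,p_1\vee A$, and each disjunct gives $\T\,q_1$.

Next, if $\vphi,\psi$ assert $A,B$, then $\vphi\wedge\psi$ asserts $A\wedge B$ by distributivity, and $\forall x\vphi$ asserts $\forall xA$ by (\texttt{CD}). If $\vphi,\psi$ deny $A,B$, then $\vphi\wedge\psi$ denies $A\vee B$, and $\forall x\vphi$ denies $\exists xA$. Finally, for an $\lo$-atom $A$, recapture gives $\Rej(p,A)\lra\Acc(p,\neg A)$. By induction every positive formula asserts itself, and (ii) follows.

For (iii), note that by (i) the clauses for $\Vdash$ are those of a Kripke model in which nodes may force $\bot$. The usual soundness proof for intuitionistic logic in $\bot,\wedge,\supset,\forall$ is itself intuitionistic, so it goes through in $\kfl$. To obtain classical logic it suffices that $-{-}\vphi\supset\vphi$ be forced for atomic $\vphi$. For ordinary atoms this follows from the two claims in italics. The atom $\widehat A$ has the clause of a negation $-N$, where $p\Vdash N$ is $A\to(p\Vdash\bot)$ and so satisfies (i). Negations are intuitionistically stable. As for identity, argue by cases. If $s=t$, then $p\Vdash\vphi(s)$ implies $p\Vdash\vphi(t)$. Otherwise any condition forcing $s=t$ forces $\bot$.

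In (iv), the right-to-left directions follow from (ii). For the converses use the conditions $(a,\corn\bot)$ and $(\corn\top,\corn\bot)$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\kf[\Sigma]\vdash\vphi$, then $\kfl[\Sigma]$ derives $\frc\vphi$. This remains so if the schemata of $\kf[\Sigma]$ are extended to formulas containing the atoms $\widehat A$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:force}(iii), the formulas forced by a condition are closed under classical consequence, so we need only consider the axioms. The basic arithmetical axioms and the two halves of $\Fix(\T)$ can be written as implications between positive formulas. They are forced by Lemma \ref{lem:force}(iv).

Induction is a principle, and by Lemma \ref{lem:contra} the second schema in \eqref{eq:prc} can be treated like the first. It therefore suffices to show, using \eqref{eq:pr}, that a condition $q$ which forces
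\[
\Cl_\Theta(\psi),\qquad Q^+,\qquad -R^+,\qquad -\psi(t)
\]
also forces $\bot$. Let $A(x)$ be the formula $q\Vdash\psi(x)$. By induction on $\Theta$,
\[
\Theta(A,x)\to(q\Vdash\Theta(\psi,x)).
\]
Here literals are handled by Lemma \ref{lem:force}(ii), $\wedge$ and $\forall$ by the definition of forcing, and $\vee$ and $\exists$ by their classical introduction rules. Since $q\Vdash\Cl_\Theta(\psi)$, we obtain $\Cl_\Theta(A)$. So \eqref{eq:pr} gives $Q\to R\vee A(t)$.

Now assume $\T\,q_0$. By $\Acc(q,Q)$ we have $\T\,q_1$, or $R$, or $A(t)$. In the second case $\T\,q_1$ follows from $\Rej(q,R)$. In the third it follows from $q\Vdash-\psi(t)$. Hence $q\Vdash\bot$.
\end{proof}

\subsection{Proof theory: upper bound}

\begin{proposition}\label{prop:upper}\hfill
\begin{enumerate}
\item Every sequent derivable in $\kfl[\Sigma]$ is valid in the algebra of $\kf[\Sigma]$.
\item For $\vphi\in\lc$, $\kf\vdash(\frc\vphi)^+\equiv\vphi$.
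\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lem:sound} only \eqref{eq:pr} has to be checked. We have $\Theta(A,x)^+\equiv\Theta(A^+,x)$ and $\Theta(A,x)^-\equiv-\Theta(-A^-,x)$. Hence
\[
\Cl_\Theta(A)^+\equiv\Cl_\Theta(A^+),\qquad\quad \Cl_\Theta(A)^-\equiv-\Cl_\Theta(-A^-).
\]
The two inequalities required are thus the two schemata \eqref{eq:prc}, for $\psi=A^+$ and $\psi=-A^-$ respectively.

(ii) Let $G(p)$ be $\T\,p_0\wedge-\T\,p_1$. We show by induction on $\vphi$ that $(p\Vdash\vphi)^+\equiv(G(p)\supset\vphi)$. Atoms, $\wedge$ and $\forall$ are immediate. By the induction hypothesis, $(p\Vdash\vphi\supset\psi)^+$ is equivalent to
\[
\forall q\big((q\sqsubseteq p)^+\wedge G(q)\supset(\vphi\supset\psi)\big).
\]
This is equivalent to $G(p)\supset(\vphi\supset\psi)$: we may take $q=p$, and $(q\sqsubseteq p)^+\wedge G(q)$ implies $G(p)$. The claim follows, since $G$ holds of $(\corn\top,\corn\bot)$.
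\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
The left-to-right directions follow from Proposition \ref{prop:lower}, together with Lemma \ref{lem:force}(iv) in the case of (ii). The converses follow from Proposition \ref{prop:upper}. For the last assertion use Lemma \ref{lem:basic}(i).
\end{proof}

\subsection{Stronger theories}
Let $\kfl_\mu$ extend $\kfl$ by the minimality schema
\[
\Cl_\Phi(A),\T\,z\Ra\neg\T\,z,A(z).
\]
It holds in the model of \cite[\S4.1]{fnd} whose states are the least and the greatest fixed point. At either state, the sentences that are true and not false form the least fixed point.

\begin{corollary}\label{cor:mu}
$\kfl_\mu$ has the same arithmetical theorems as $\mathbf{ID}_1$. Its ordinal is the Bachmann--Howard ordinal.
\end{corollary}

\begin{proof}
The classical counterpart says that the class $\T\wedge-\F$ is contained in every $\Phi$-closed definable class. By Lemma \ref{lem:basic}(iii) this class is an intersection of two fixed points, so it is closed. It is therefore the least fixed point. Thus the counterpart interprets Burgess's theory $\kf_\mu$, which says that $\T$ itself is the least fixed point, and the interpretation preserves arithmetic. It is also a subtheory of $\kf_\mu$. Since $\kf_\mu$ has the arithmetical theorems of $\mathbf{ID}_1$ \cite{bur14}, Theorem \ref{thm:emb} gives the claim.
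\end{proof}

One can go beyond principles by taking translations as axioms. Let $\vphi^d$ result from $\vphi$ by replacing $\T$ with $-\F$. This operation exchanges gaps and gluts.

\begin{corollary}\label{cor:all}
Let $S$ be any set of $\lc$-sentences such that $\kf+S\vdash\vphi^d$ for all $\vphi\in S$. Then Theorem \ref{thm:emb} holds for the theories $\kf+S$ and $\kfl+\{\frc\vphi:\vphi\in S\}$.
\end{corollary}

\begin{proof}
The lower bound is immediate from Proposition \ref{prop:lower}. By Lemma \ref{lem:basic}(iii), the operation $d$ preserves provability in $\kf$ and is provably an involution. Induction on $A\in\lt^\to$ then gives $\kf\vdash A^-\equiv-(A^+)^d$. So the values of $\frc\vphi$ are $\vphi$ and $-\vphi^d$, and the new axioms are valid in the algebra of $\kf+S$.
\end{proof}

Some symmetry assumption is unavoidable. A $\hype$ theory that derives $\T\,x,\neg\T\,x\Ra$ also derives $\Ra\T\,x,\neg\T\,x$, and the liar makes it inconsistent.

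\section{Schematic extension}\label{sec:schem}

\subsection{The substitution rule}
Feferman's theory $\kf^*$ closes $\kf$ under the rule leading from $\vphi(P)$ to $\vphi(\psi)$, where $\vphi$ is $\T$-free and $\psi\in\lc$ is arbitrary. The theory $\kfl^*$ of \cite[\S5.1]{fnd} closes $\kfl$ under
\[
\tag{\texttt{Sub}}
\frac{\Ra\forall x(B(x)\vee\neg B(x))\qquad\quad\Gamma(P)\Ra\Delta(P)}{\Gamma(B)\Ra\Delta(B)}
\]
where $\Gamma,\Delta$ are $\T$-free and $B\in\lt^\to$. The strength of this rule depends on which formulas are determinate. We show that the conditional produces no new ones.

\begin{theorem}\label{thm:det}
If $B\in\lt^\to$ is determinate in $\kfl$, there are positive formulas $C,C'$ such that $\kfl$ derives $B\Leftrightarrow C$ and $\neg B\Leftrightarrow C'$.
\end{theorem}

The proof occupies the next subsection.

\subsection{Determinate formulas}
A determinate formula has the same value at any two comparable states of a model. On the other hand, its value at a state depends only on states a bounded number of steps away. So if we join two models by a long enough zigzag, it must have the same value in both. The next lemma carries this out for algebras, by a form of Artin gluing.

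\begin{lemma}\label{lem:glue}
Let $h\colon\fA\to\fB$ and $r\colon\fB\to\fA$ be maps between algebras that commute with substitution and add no free variables. Suppose that
\begin{enumerate}
\item $h(X)\le Y$ iff $X\le r(Y)$;
\item $h(\top)\simeq\top$, and $h(A^+_\fA)\le A^+_\fB$ whenever $A$ is an $\lo$-literal or an atom $\T\,t$.
\end{enumerate}
Then $h(B^+_\fA)\simeq B^+_\fB$ for every $B$ that is determinate in $\kfl$.
\end{lemma}

\begin{proof}
By (i), both maps are monotone and $h$ preserves finite joins. Let $m$ bound the nesting of $\to$ in $B$. Place a copy of $\fA$ at each integer $j$ with $-m\le j\le0$, and a copy of $\fB$ at each $j$ with $1\le j\le m+1$. Write $j\lhd k$ if $j$ is even and $|j-k|=1$. Let $h_{jk},r_{jk}$ be $h,r$ for the edge $0\lhd1$, and identity maps for all other edges. Let $\fG$ consist of the tuples $X=(X_j)_j$ such that
\[
h_{jk}(X_j)\le X_k\quad\text{whenever }j\lhd k,
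\]
ordered componentwise.

By (ii), the tuples given by $\lo$-literals and atoms $\T\,t$ belong to $\fG$. By the monotonicity of $h$, $\fG$ is closed under componentwise $\top,\wedge,\forall$. By that of $r$, it is closed under componentwise $\bot,\vee,\exists$. So conditions (b)--(e) of Definition \ref{def:alg} are inherited.

Every tuple $Z$ has a greatest member of $\fG$ below it: at each even $j$, replace $Z_j$ by $Z_j\wedge\bigwedge_{j\lhd k}r_{jk}(Z_k)$. It also has a least member of $\fG$ above it: at each odd $k$, replace $Z_k$ by $Z_k\vee\bigvee_{j\lhd k}h_{jk}(Z_j)$. Define $\to$ in $\fG$ by applying the first operation to the componentwise $\to$. Define $\co$ by applying the second to the componentwise $\co$. Then (a) holds, and $\fG$ is an algebra.

Each component of $X\to Y$ or $X\co Y$ depends only on the same and the adjacent components of $X$ and $Y$. Hence, by induction on $A$, if $\to$ is nested at most $e$ deep in $A$, the $j$-th component of $A^\pm_\fG$ is equivalent to $A^\pm_\fA$ for $j\le-e$, and to $A^\pm_\fB$ for $j\ge e+1$.

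Put $X:=B^+_\fG$ and $Y:=B^-_\fG$. Then $X_{-m}\simeq B^+_\fA$ and $X_{m+1}\simeq B^+_\fB$. By Lemma \ref{lem:sound}, $\Ra B,\neg B$ is valid in $\fG$, so $X\vee Y\simeq\top$ and $X\wedge Y\simeq\bot$. For $j\lhd k$ this gives
\[
\top\simeq h_{jk}(X_j\vee Y_j)\le h_{jk}(X_j)\vee Y_k .
\]
Taking the meet with $X_k$, we get $X_k\le h_{jk}(X_j)$. So $h_{jk}(X_j)\simeq X_k$ along every edge, and $h(X_{-m})\simeq X_{m+1}$.
\end{proof}

Call $\psi\in\lc$ \emph{bipositive} if $\psi$ and $-\psi$ are both equivalent in $\kf$ to positive formulas. Recall that, by Gentzen's proof, $\kf$ has transfinite induction for all of $\lc$ up to each $\alpha<\varepsilon_0$.

\begin{lemma}\label{lem:bipos}\hfill
\begin{enumerate}
\item The bipositive formulas include the $\T$-free ones and are closed under connectives and quantifiers.
\item Let $\alpha<\varepsilon_0$, and let $\theta(Y,\beta,x)$ be first-order in $Y$ and in bipositive formulas. There is a bipositive $H$ such that $\kf$ proves, for all $\beta\le\alpha$,
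\[
H(\beta,x)\equiv\theta\big(\{(\gamma,y):\gamma<\beta\wedge H(\gamma,y)\},\beta,x\big).
\]
\item If $\vphi(P)$ is a $\T$-free theorem of $\kf$ and $\psi$ is bipositive, then $\kf\vdash\vphi(\psi)$. The same holds for any extension of $\kf$ by transfinite induction schemata along $P$-free arithmetical relations.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) is clear. For (ii), write $\theta$ and $-\theta$ in negation normal form, using positive equivalents for their bipositive parts. Replace $(\gamma,y)\in Y$ by $\gamma<\beta\wedge H(\gamma,y)$, and $(\gamma,y)\notin Y$ by $\gamma\not<\beta\vee H'(\gamma,y)$. With pairing, Lemma \ref{lem:basic}(ii) gives positive $H,H'$ that are equivalent to the two resulting formulas. Transfinite induction on $\beta\le\alpha$ shows that $H'(\beta,x)\equiv-H(\beta,x)$. The restriction of $H$ to $\beta\le\alpha$ is as required.

For (iii), replace $P$ and its negation in $\Phi$ by positive equivalents of $\psi$ and $-\psi$. Lemma \ref{lem:basic}(ii) gives a fixed point $C$ of the resulting form. Substituting $\psi$ for $P$ and $C$ for $\T$ turns every axiom into a theorem, and turns $\vphi(P)$ into $\vphi(\psi)$.
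\end{proof}

Let $\mathbf{J}$ be classical arithmetic in the language $\lo(U,V)$, with full induction and the axioms $\Fix(U)$, $\Fix(V)$ and $U\subseteq V$.

\begin{lemma}\label{lem:inv}
Let $\psi(\T,x)\in\lc$. If $\mathbf{J}\vdash\psi(U,x)\equiv\psi(V,x)$, then $\psi$ is bipositive.
\end{lemma}

\begin{proof}
Put
\[
E_1(x):=-\Fix(V_1)\vee-\psi(V_1,x),\qquad\quad E_2(x):=-\Fix(V_2)\vee\psi(V_2,x).
\]
By the hypothesis, $E_1(x)\vee E_2(x)$ is provable in arithmetic with full induction for $\lo(U,V_1,V_2)$ from $\Fix(U)$, $U\subseteq V_1$ and $U\subseteq V_2$. Fix such a proof. We shall eliminate $U$ from it and then separate $V_1$ from $V_2$.

\emph{Step 1: an infinitary derivation.} We use a Tait calculus for finite sets of sentences in negation normal form, identifying closed terms with their values. A sequent is an axiom if it contains a true $\lo$-literal, or a pair $Wn,-Wn$ with $W\in\{U,V_1,V_2\}$, or a pair $-Un,V_in$. The rules are those for $\wedge,\vee,\exists$, the $\omega$-rule, cut, and
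\[
\frac{\Gamma,\Phi(U,n)}{\Gamma,Un}\qquad\qquad\frac{\Gamma,-\Phi(U,n)}{\Gamma,-Un}.
\]
Principal formulas are kept in the premisses.

The standard embedding gives derivations of $E_1(n),E_2(n)$, for all $n$, of height below $\omega\cdot2$. The complexity of their formulas has a fixed finite bound, and we consider only sentences within this bound. The axioms and the two displayed rules have only literals as principal formulas. So the usual reduction procedure (see \cite{poh09}) removes all cuts on compound formulas, at the cost of finitely many exponentiations. Write $\vdash^\beta$ for derivability with height at most $\beta$ and cuts on literals only. For some fixed $\alpha<\varepsilon_0$ we obtain
\begin{equation}\label{eq:der}
\vdash^\alpha E_1(n),E_2(n)\quad\text{for all }n.
\end{equation}

From now on we argue in $\kf$. Each derivability relation used is defined by recursion on the height, as in Lemma \ref{lem:bipos}(ii). Embedding and reduction are proved by transfinite induction below a fixed ordinal less than $\varepsilon_0$. So $\kf$ proves \eqref{eq:der}. Because complexity is bounded, $\kf$ also has truth definitions for our sentences under definable interpretations of $U,V_1,V_2$.

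\emph{Step 2: separation.} Let $\delta:=\omega^\alpha$, and define for $\gamma\le\delta$
\[
I_\gamma:=\{n:\exists\gamma'<\gamma\ \Phi(I_{\gamma'},n)\}.
\]
For $i=1,2$, let $\vdash_i^\beta$ be the restriction of our calculus to $\lo(V_i)$, with cuts on literals only, and with the additional axioms $\Gamma,V_in$ for $n\in I_\delta$. By Lemma \ref{lem:bipos} these relations are bipositive.

Call a set of $\lo(U)$-sentences \emph{$(\gamma,\gamma')$-false} if all its members are false when $-Un$ is read as $n\notin I_\gamma$ and $Un$ as $n\in I_{\gamma'}$. This property is preserved when $\gamma$ increases or $\gamma'$ decreases. We claim:
\begin{quote}
Let $\vdash^\beta\Gamma_0,\Gamma_1,\Gamma_2$, where $\Gamma_0\subseteq\lo(U)$, $\Gamma_1\subseteq\lo(V_1)$ and $\Gamma_2\subseteq\lo(V_2)$. If $\gamma+\omega^\beta\le\delta$ and $\Gamma_0$ is $(\gamma,\gamma+\omega^\beta)$-false, then $\vdash_1^\beta\Gamma_1$ or $\vdash_2^\beta\Gamma_2$.
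\end{quote}
The proof is by induction on $\beta$. We write $\beta'<\beta$ for the height of a premiss.
\begin{itemize}
\item \emph{Axioms.} The set $\Gamma_0$ contains no true $\lo$-literal and no pair $Un,-Un$. If $-Un\in\Gamma_0$ and $V_in\in\Gamma_i$, then $n\in I_\gamma\subseteq I_\delta$. So in every case $\Gamma_1$ or $\Gamma_2$ is an axiom of its calculus.
\item \emph{The principal formula is in $\Gamma_i$, or the cut formula is in $\lo(V_i)$, for $i=1$ or $2$.} Put the minor formulas in $\Gamma_i$ and apply the induction hypothesis to all premisses. If one of them yields a derivation of $\Gamma_{3-i}$, we are done. Otherwise the same rule gives $\vdash_i^\beta\Gamma_i$.
\item \emph{The principal formula is in $\Gamma_0$.} It suffices to find a premiss whose minor formula is $(\gamma,\gamma+\omega^{\beta'})$-false. For the logical rules there clearly is one. If the principal formula is $Un$, then $n\notin I_{\gamma+\omega^\beta}$, so $\Phi(I_{\gamma+\omega^{\beta'}},n)$ fails. If it is $-Un$, then $n\in I_\gamma$, so $\Phi(I_\gamma,n)$ holds.
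\item \emph{Cut on $Un$.} Let $\beta'<\beta$ bound both heights, and put $\gamma':=\gamma+\omega^{\beta'}$. If $n\notin I_{\gamma'}$, apply the induction hypothesis with $\gamma$ to the premiss containing $Un$. If $n\in I_{\gamma'}$, apply it with $\gamma'$ to the premiss containing $-Un$. This is possible because $\gamma'+\omega^{\beta'}\le\gamma+\omega^\beta$.
\end{itemize}

\emph{Step 3: the definition.} Apply the claim to \eqref{eq:der}, with $\Gamma_0=\emptyset$ and $\gamma=0$. For every $n$ we get $\vdash_1^\alpha E_1(n)$ or $\vdash_2^\alpha E_2(n)$. Transfinite induction shows that $I_\delta\subseteq\T$, and then that $\vdash_i^\alpha$ is sound when $V_i$ is read as $\T$. Since $\Fix(\T)$ holds, the first alternative implies $-\psi(\T,n)$ and the second implies $\psi(\T,n)$. So $\psi(\T,n)$ is equivalent to the bipositive formula $\vdash_2^\alpha E_2(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
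We apply Lemma \ref{lem:glue} twice. First let $\fA$ and $\fB$ both be the algebra of $\mathbf{J}$, with $\T$ read as $U$ in $\fA$ and as $V$ in $\fB$. Let $h$ and $r$ be the identity. We obtain $\mathbf{J}\vdash B^+(U)\equiv B^+(V)$. Coding the free variables into one, Lemma \ref{lem:inv} shows that $B^+$ is bipositive. Since $B$ is determinate, Lemma \ref{lem:sound} gives $\kf\vdash B^-\equiv-B^+$. So there are positive $C,C'$ such that $\kf$ proves
\begin{equation}\label{eq:cc}
B^+\equiv C,\qquad B^-\equiv C',\qquad C'\equiv-C.
\end{equation}

It remains to transfer this to $\kfl$. Let $\fA$ now be $\lt^\to$, ordered by derivability in $\kfl$, with
\[
X\co Y:=\neg(\neg Y\to\neg X).
\]
This is an algebra. The law for $\co$ holds by contraposition, (c) holds by Theorem \ref{thm:emb}(ii), and (e) holds by the induction axiom for $Z(x)\vee Y$. By induction on $A$, we have $A^+_\fA\simeq A$ and $A^-_\fA\simeq\neg A$.

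Consider the classical formulas $\vphi$, with the atoms $\widehat A$ allowed, for which $\kfl$ derives $\frc\vphi$. By Proposition \ref{prop:lower} they form a classical theory containing $\kf$ and full induction. Let $\fB$ be its algebra, and put $h(A):=\widehat A$ and $r(\vphi):=\frc\vphi$.

We check the hypotheses of Lemma \ref{lem:glue}. Clearly $A\Ra\frc\widehat A$ is derivable. So $\widehat\top\simeq\top$, and $\widehat A\le\vphi$ implies $A\Ra\frc\vphi$. Conversely, suppose that $A\Ra\frc\vphi$ is derivable, and let $p\Vdash\widehat A$. If $q\sqsubseteq p$ forces $-\vphi$, then $A\to(q\Vdash\bot)$, and therefore $q\Vdash\bot$. Thus $p$ forces $-{-}\vphi$, and hence $\vphi$. This proves (i), and the rest of (ii) follows from (i) and Lemma \ref{lem:force}(iv).

Applying Lemma \ref{lem:glue} to $B$ and to $\neg B$, we find that $\kfl$ derives $B\Ra\frc B^+$ and $\neg B\Ra\frc B^-$. By \eqref{eq:cc}, Proposition \ref{prop:lower} and Lemma \ref{lem:force}(iv), it derives
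\[
B\Ra C,\qquad\quad\neg B\Ra C',\qquad\quad C,C'\Ra .
\]
Together with $\Ra B,\neg B$, these give $C\Ra B$ and $C'\Ra\neg B$.
\end{proof}

\subsection{Proof-theoretic analysis}

\begin{theorem}\label{thm:adm}
The rule \textup{(\texttt{Sub})} is admissible in $\kfl$. Hence $\kfl^*$ and $\kfl$ derive the same sequents, and
\[
|\kfl^*|=\vphi_{\varepsilon_0}0<\Gamma_0=|\kf^*|.
\]
\end{theorem}

\begin{proof}
Suppose that $\kfl$ derives both premisses. Let $\vphi(P)$ be the negation normal form of $\neg\bigwedge\Gamma\vee\bigvee\Delta$, with $\to$ read materially. By recapture, $\Gamma(P)\Ra\Delta(P)$ is interderivable with $\Ra\vphi(P)$. Since $B$ is determinate, the same holds with $B$ in place of $P$.

By Theorem \ref{thm:emb}, $\kf\vdash\vphi(P)$. Take $C,C'$ as in the proof of Theorem \ref{thm:det}. Let $D$ be the positive formula obtained from $\vphi$ by replacing $Pt$ with $C(t)$ and $\neg Pt$ with $C'(t)$. By \eqref{eq:cc} and Lemma \ref{lem:bipos}(iii), $\kf\vdash D$. So $\kfl\vdash D$ by Theorem \ref{thm:emb}, and $\kfl\vdash\vphi(B)$ by intersubstitutivity. This proves admissibility. The ordinals are then given by Theorem \ref{thm:emb} and the values $|\kf|=\vphi_{\varepsilon_0}0$ and $|\kf^*|=\Gamma_0$ of \cite{fef91}.
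\end{proof}

\begin{remark}
The proof of \cite[Proposition 4]{fnd} passes from transfinite induction for $P$, up to some ordinal, to the determinacy of the ramified truth predicates $\T_\zeta$ up to that ordinal. This step needs transfinite induction for the formula $\forall x(\T_\zeta\,x\vee\neg\T_\zeta\,x)$. But (\texttt{Sub}) provides that instance only once this formula has itself been proved determinate. Theorem \ref{thm:adm} shows that no other argument can fill the gap.
\end{remark}

\subsection{The bar rule}
The first premiss of (\texttt{Sub}) cannot simply be dropped, since we could then substitute $\T$ in $\Ra Px,\neg Px$. It can be dropped for transfinite induction, and this is enough.

\begin{definition}
$\kflb$ is the closure of $\kfl$ under the rule
\[
\tag{\texttt{BR}}\frac{\TI(\prec,P)}{\TI(\prec,A)}
\]
where $\prec$ is a $P$-free arithmetical relation and $A\in\lt^\to$ is arbitrary.
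\end{definition}

\begin{theorem}\label{thm:bar}
Theorem \ref{thm:emb} holds for the theories $\kf^*$ and $\kflb$. In particular, $|\kflb|=\Gamma_0$.
\end{theorem}

\begin{proof}
Let $O$ be the set of transfinite induction principles along those $P$-free $\prec$ for which $\kflb$ derives $\TI(\prec,P)$. Then $\kflb=\kfl[O]$. By Theorem \ref{thm:emb} it suffices to show that $\kf[O]=\kf^*$.

We first show that $\kf^*$ contains the schema for each $\prec$ in $O$, by induction on the length of a derivation of $\TI(\prec,P)$. Such a derivation can be carried out in $\kfl[O']$, where $O'$ consists of relations with shorter derivations. By Theorem \ref{thm:emb} and the induction hypothesis, $\kf^*\vdash\TI(\prec,P)$. Feferman's rule then gives the whole schema.

Conversely, we show that $\kf[O]$ is closed under Feferman's rule. This is the familiar reduction of substitution to the bar rule; cf.\ \cite{fj83}. Let $\kf[O]\vdash\vphi(P)$, where $\vphi$ is a $\T$-free sentence. By the $\Pi^1_1$ normal form theorem \cite[Lemmas V.1.3--V.1.4]{sim09}, there is a primitive recursive ordering $\prec$ such that
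\begin{equation}\label{eq:nf}
\mathbf{ACA}_0\vdash\forall X\vphi(X)\equiv\forall X\,\TI(\prec,X).
\end{equation}

In any model of $\kf[O]$, the sets definable in $\lo$ with parameters form a model of $\mathbf{ACA}_0$. By Lemma \ref{lem:bipos}(iii) this model satisfies $\forall X\vphi(X)$. So $\kf[O]\vdash\TI(\prec,P)$ by \eqref{eq:nf}. By Theorem \ref{thm:emb}, $\kflb$ derives $\TI(\prec,P)$ as well, that is, $\prec$ is in $O$.

It follows that, in any model of $\kf[O]$, the sets definable in $\lc$ with parameters form a model of $\mathbf{ACA}_0+\forall X\,\TI(\prec,X)$. By \eqref{eq:nf} again, $\kf[O]\vdash\vphi(\psi)$ for every $\psi\in\lc$.
\end{proof}

Since $\kf^*$ is sound for every interpretation of $P$, the relations in $O$ are well-founded. So $\kflb$ is sound for the fixed-point models of \cite[\S5.1]{fnd}.

\section{The conditional and determinacy}

Theorem \ref{thm:emb} explains why $\kfl$ is strong. The conditional expresses reasoning under a classical supposition, the truth predicate lets us quantify over such suppositions, and (\texttt{CD}) ensures that universal statements keep their meaning under them. The last ingredient is essential: over intuitionistic logic, fixed points of strictly positive operators are conservative over Heyting arithmetic \cite{ara11}. With all three in place, a classical proof can be translated line by line, without eliminating cuts or passing through ramified truth.

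Theorem \ref{thm:det} marks the limit of this recovery. The classical reasoning takes place under $\Vdash$, and it yields no classical fixed-point predicate. Indeed, suppose that $B$ were determinate in $\kfl$ and provably a fixed point of $\Phi$. Interpret $P$ as empty and $\T$ as the least fixed point. Being bipositive, $B^+$ would define a hyperarithmetical fixed point. There is none, since every fixed point agrees with the least one on grounded sentences, and so computes every hyperarithmetical set. Feferman's schematic rule draws its strength from classical statements about truth that need not be determinate in $\kfl$. A nonclassical version of it has to admit indeterminate formulas too, and by Theorem \ref{thm:bar} it suffices to admit them in transfinite induction.

\end{document}
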